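# The minimal codimension of a Mathieu subspace of a matrix algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhao proved that $M_n(K)$ has no Mathieu subspace of codimension one when $0<\operatorname{char}K=p\le n$. For $|K|>n$, we show that the least codimension of a proper Mathieu subspace is exactly $1+\binom{n-p+2}{2}$ when $p\le n\le 2p-2$. For every larger $n$ this formula fails over a suitable field, but it remains correct up to an asymptotic factor of four. We also extend the trace identity of Zhao and de Bondt from codimension less than $n$ to codimension about $n^2/16$, over infinite fields of any characteristic.

## 1. Introduction

A subspace $V$ of an algebra is a (two-sided) *Mathieu subspace* if, whenever $a^m\in V$ for all $m\ge1$, every pair $b,c$ satisfies $ba^mc\in V$ for $m\gg0$. Left and right Mathieu subspaces are defined by taking $c=1$ and $b=1$, respectively.

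By Zhao [Z, Theorem 4.2], a subspace of $M_n(K)$ is a Mathieu subspace of a given type if and only if it contains the ideal of that type generated by each of its idempotents. Thus **the proper Mathieu subspaces of $M_n(K)$ are exactly the subspaces containing no nonzero idempotent.** Let $\mu(n,K)$ be their least codimension.

### Previous results

Write $\mathfrak{sl}_n$ for the space of trace-zero matrices.

* Zhao [Z, Theorem 5.1] proved that $\mathfrak{sl}_n$ is the only Mathieu subspace of codimension one in characteristic $0$ or $p>n$. In characteristic $p\le n$ there is none, so $\mu(n,K)\ge2$.
* Konijnenberg proved that Mathieu subspaces of codimension two lie in $\mathfrak{sl}_n$ when $n\ge3$ (see [B, §1]).
* De Bondt [B, Theorem 1.4] proved that every proper Mathieu subspace, of any type, of codimension less than $\min\{n,|K|\}$ lies in $\mathfrak{sl}_n$. He showed that this fails in codimension $n$. He also deduced a classification in codimension less than $n$ when the characteristic is $0$ or at least $n$.

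For $p<n$, these results do not decide which subspaces of $\mathfrak{sl}_n$ are Mathieu subspaces, and I know of no earlier general lower bound better than $\mu(n,K)\ge 2$. They also give no trace identity in codimension at least $n$.

### New results

The first theorem improves the nonexistence half of Zhao's Theorem 5.1.

**Theorem A.** *Let $K$ have characteristic $p$, where $0<p\le n<|K|$.*

1. *If $n\le 2p-2$, then*
$$\mu(n,K)=1+\binom{n-p+2}{2}.$$
2. *For every $n\ge p$,*
$$\frac{(n-p)(n-p+2)}8<\mu(n,K)\le 1+\binom{n-p+2}{2}.$$
3. *The range in part 1 is optimal. For every $p$ and every $n\ge2p-1$, the formula fails over $\mathbb F_p(t_1,\dots,t_n)$.*

In part 1, the hypothesis $|K|>n$ excludes only $\mathbb F_p$. The lower bounds come from the following statement.

**Theorem B.** *Let $K$ have characteristic $p>0$ and $|K|>n$. Let $r\le n$ be a positive multiple of $p$, and put $m=\min\{r,n-r+2\}$. Then every subspace of $M_n(K)$ of codimension at most $\binom m2$ contains a nonzero idempotent.*

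For one-sided Mathieu subspaces we obtain an exact answer for all $p\le n$ once $n\ge14$.

**Corollary C.** *Under the hypotheses of Theorem A, suppose $n\ge14$ or $n\le2p-2$. Then the least codimension of a proper left (or right) Mathieu subspace of $M_n(K)$ is $\min\{n,\,1+\binom{n-p+2}{2}\}$.*

The last theorem extends the trace-zero half of Zhao's theorem beyond de Bondt's range.

**Theorem D.** *Let $K$ be any infinite field, and let $k,r\ge1$ satisfy $k+r\le n/2$. Suppose $V\subseteq M_n(K)$ has codimension at most $kr$ and contains no idempotent of rank $r$. Then some matrix $A$ of rank less than $k$ satisfies*
$$\operatorname{tr}X=\operatorname{tr}(AX)\qquad\text{for all }X\in V.$$
*In particular, for proper Mathieu subspaces of codimension $c=o(n^2)$, one can take $\operatorname{rank}A\le(2+o(1))c/n$ as $n\to\infty$. The constant $2$ is optimal over every ordered field.*

### Method and credit

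We use trace duality and generic subspaces, as de Bondt does. The main new step is Proposition 5. It shows that a small operator space with non-scalar generic stabilizers has many elements mapping a large subspace into a small one. This permits an induction on $n$ with no loss.

Lemma 3 is in the spirit of the Flanders–Atkinson lemma and of Green's crystallization principle for generic initial ideals. The example for the upper bound adapts the standard extremal affine space of matrices with rank bounded below, studied by Meshulam, Quinlan and de Seguins Pazzis (see [S, §1]). None of their theorems is needed in the proofs.

## 2. Preliminaries

Put $E=K^n$. For $V\subseteq\operatorname{End}(E)$, let
$$C=V^\perp=\{c:\operatorname{tr}(cX)=0\text{ for all }X\in V\}.$$
Then $\dim C=\operatorname{codim}V$. The next lemma is essentially [B, Theorem 3.1].

**Lemma 1.** *The space $V$ contains an idempotent with image $U$ if and only if $\operatorname{tr}(c|_U)=0$ for every $c\in C$ with $cU\subseteq U$.*

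*Proof.* The idempotents with image $U$ form an affine space $P+\mathfrak n$, where $\mathfrak n=\{X:XE\subseteq U,\ XU=0\}$. This space meets $V$ exactly when $P\in V+\mathfrak n=(C\cap\mathfrak n^\perp)^\perp$. Now $\mathfrak n^\perp$ is the stabilizer of $U$, and $\operatorname{tr}(cP)=\operatorname{tr}(c|_U)$ for $c$ in this stabilizer. ∎

Vectors in a space defined over a field $F$ are *generic over $F$* if their coordinates in an $F$-basis are algebraically independent over $F$. A generic subspace is one spanned by generic vectors. We extend scalars without changing notation, and use three elementary facts.

**(F1)** Let $x_1,x_2,\dots$ be an infinite sequence of generic vectors. A subspace defined over $F(x_1,x_2,\dots)$ and stable under every interchange $x_j\leftrightarrow x_{j+1}$ is defined over $F$. Indeed, the entries of its reduced echelon basis are fixed by these interchanges, and each involves only finitely many variables.

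**(F2)** A closed subset of projective space defined over $F$ that has a point over a purely transcendental extension has an $F$-point. To see this, remove one variable at a time: write the coordinates as coprime polynomials in that variable and set it to zero.

**(F3)** If linear maps $f,g$ satisfy $f(x)\wedge g(x)=0$ for all $x$, and $\operatorname{rank}g\ge2$, then $f$ is a scalar multiple of $g$. Indeed, write $f(x)=\lambda(x)g(x)$ outside $\ker g$. Comparing $x,x',x+x'$ when $g(x),g(x')$ are independent shows that $\lambda$ is constant.

**Lemma 2.** *Suppose $|K|>n$ and $\mathcal A\subseteq\operatorname{End}(E)$ is a subspace containing $I$. If every $r$-dimensional subspace of $K^n$ is stabilized by a non-scalar element of $\mathcal A$, then so is a generic $r$-dimensional subspace.*

*Proof.* For an $(n-r)\times r$ matrix $T$, the stabilizer of its graph in $\mathcal A/KI$ is the kernel of
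$$c\longmapsto \begin{pmatrix}-T&I\end{pmatrix}c\begin{pmatrix}I\\T\end{pmatrix}.$$
The $(i,j)$ entry has degree at most $\delta_{iu}+\delta_{jv}$ in $T_{uv}$. These bounds sum to $n$. So every minor of this linear map has degree at most $n$ in each variable. The minors of order $\dim(\mathcal A/KI)$ vanish at all $K$-points, and hence vanish identically. ∎

**Lemma 3.** *Let $D\to\operatorname{Hom}(S,T)$ be a linear map, where all spaces are finite-dimensional over $F$. Take generic $x_1,x_2,\ldots\in S$, and put*
$$N_i=\{c\in D:cx_1=\dots=cx_i=0\},\qquad d_i=\dim N_{i-1}-\dim N_i.$$

*(a) We have $d_1\ge d_2\ge\cdots$. In particular, $\dim D\ge\dim N_i+id_i\ge \dim N_i+id_{i+1}$.*

*(b) If $d_i=d_{i+1}=w$, then $N_{i-1}S$ and $N_iS$ span the same $w$-dimensional space $W$. It is defined over $F$, and*
$$\dim\{c\in D:cS\subseteq W\}\ge\dim N_i+iw.$$

*Proof.* (a) We have $d_i=\dim N_{i-1}x_i=\dim N_{i-1}x_{i+1}\ge\dim N_ix_{i+1}=d_{i+1}$.

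(b) The evaluation map $N_{i-1}\to N_{i-1}x_i\oplus N_{i-1}x_{i+1}$ has rank $2w$, so it is onto. Hence
$$N_{i-1}(x_i+x_{i+1})=N_{i-1}x_i+N_{i-1}x_{i+1}.$$
The left side has dimension $w$, since $x_i+x_{i+1}$ is generic over $F(x_1,\dots,x_{i-1})$. Therefore
$$W:=N_{i-1}x_i=N_{i-1}x_{i+1}=N_ix_{i+1}.$$
The first expression is stable under $x_j\leftrightarrow x_{j+1}$ for $j\ne i-1,i$. The first equality gives stability for $j=i$, and the last expression gives it for $j=i-1$. By (F1), $W$ is defined over $F$.

It follows that $N_{i-1}x_j=W$ for all $j\ge i$. These $x_j$ span $S$, so $N_{i-1}S\subseteq W$. Finally, the space $\{c:cS\subseteq W\}$ is defined over $F$ and has the same $N_{i-1}$ and $N_i$ as $D$. Apply (a) to it. ∎

## 3. Generic stabilizers and compressions

In this section $F$ is an infinite field, $E=F^n$, $e\ge1$ and $n\ge2e+2$. Let $\mathcal A\subseteq\operatorname{End}(E)$ be a subspace containing $I$, and put $d=\dim\mathcal A-1$. Define
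$$\tau_i=\binom{e+2-i}{2}\quad(0\le i\le e+1),\qquad \tau_i=0\quad(i>e+1).$$
Then $\tau_i-\tau_{i+1}=e+1-i$ for $0\le i\le e+1$. Also
$$\tau_s=\tau_{s+i}+\tau_{s+w}+iw\qquad\text{if }s,i,w\ge0\text{ and }s+i+w=e+1.\tag{1}$$

For an integer $M$, an *$M$-compression of size $j$* is a pair of subspaces $W,B$ of $E$, defined over some purely transcendental extension of $F$, such that
$$\dim W+\operatorname{codim}B\le j,\qquad \dim\{c\in\mathcal A:cB\subseteq W\}\ge M+\tau_0-\tau_j.$$

**Lemma 4.** *Let $M>d-\tau_0$, $0\le s\le e$ and $t\ge1$. Let $B\subseteq E$ have codimension at most $s$. Suppose the elements of $\mathcal A$ killing $t$ generic vectors of $B$ form a space of dimension at least $M+\tau_0-\tau_s+\tau_{s+t}$. Then $\mathcal A$ has an $M$-compression of some size $j$ with $s\le j\le e$.*

*Proof.* Use the notation of Lemma 3 for $\mathcal A\to\operatorname{Hom}(B,E)$. Choose the least $i\ge1$ maximizing $\dim N_i-\tau_{s+i}$ over $i\ge 1$. Then $i\le e+1-s$, and
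$$\dim N_i\ge M+\tau_0-\tau_s+\tau_{s+i}.\tag{2}$$
Put $w=e+1-s-i$. Maximality gives $d_{i+1}\ge w$. It suffices to find a $w$-dimensional $W$ with
$$\dim\{c\in\mathcal A:cB\subseteq W\}\ge\dim N_i+iw,\tag{3}$$
because (1) and (2) then give the conclusion with $j=s+w$.

If $i\ge2$, minimality of $i$ gives $d_i\le w$. So $d_i=d_{i+1}=w$, and Lemma 3 gives (3).

Suppose $i=1$. By (2) and $M+\tau_0\ge d+1$, we have $d_1\le w+1$. Note that $\dim B\ge n-s\ge w+3$. If $d_1=d_2$, Lemma 3 would put $B=IB$ inside a space of dimension at most $w+1$. Hence $d_1=w+1$, $d_2=w$ and $\dim N_1=d-w$.

Put $R_l=\mathcal Ax_l$, a space of dimension $w+1$ containing $x_l$. The image of $\mathcal A$ in $R_1\oplus R_2$ is a hyperplane. Addition maps this hyperplane onto $\mathcal A(x_1+x_2)$, which has dimension $w+1$. Thus $\dim(R_1+R_2)\le w+2$.

The sum of all the $R_l$ contains $B$. By symmetry, the $R_l$ are therefore distinct, they meet pairwise in dimension $w$, and $R_l\not\subseteq R_1+R_2$ for $l\ge3$. For such $l$, comparing dimensions gives
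$$R_l\cap R_1=R_l\cap(R_1+R_2)=R_l\cap R_2.$$
So $W=\bigcap_lR_l$ has dimension $w$, and it is defined over $F$ by (F1).

Since $B\not\subseteq W$, we have $R_1=W+\langle x_1\rangle$. Hence $cx\wedge x=0$ in $\Lambda^2(E/W)$ for all $c\in\mathcal A$ and $x\in B$. The map $B\to E/W$ has rank at least $3$. By (F3), every $c\in\mathcal A$ is a scalar plus an operator mapping $B$ into $W$. The left side of (3) is therefore $d=\dim N_1+w$. ∎

For $a+b\le n$, take generic $x_1,\dots,x_a\in E$, with span $U$. Then take $y_1,\dots,y_b\in U^\perp\subseteq E^*$ generic over $F(x_1,\dots,x_a)$. Define
$$N(U;y_1,\dots,y_b)=\{c\in\mathcal A/FI:y_jcx_i=0\text{ for all }i,j\},$$
and let $\nu(a,b)$ be its dimension.

The tuple $(x,y)$ is a generic point of the variety of tuples with independent $x_i$, independent $y_j$, and all $y_j(x_i)=0$. This variety is a single $\mathrm{GL}_n$-orbit. Consequently subtuples are again generic, and one may equally well choose the $y_j$ first.

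Transposing $\mathcal A$ interchanges the two arguments of $\nu$. By Lemma 3(a), $\nu$ is nonincreasing and convex in each argument. Also, $\nu(a,n-a)$ is the dimension of the stabilizer in $\mathcal A/FI$ of a generic $a$-dimensional subspace.

**Proposition 5.** *Let $\varepsilon\in\{0,1\}$. Suppose that*
$$d<\tau_0+\varepsilon,\qquad \nu(e+1,e+1)\ge\varepsilon,\qquad \nu(e,n-e)>0,\qquad \nu(n-e,e)>0.$$
*Then $\mathcal A$ has an $\varepsilon$-compression of some size $j$ with $1\le j\le e$.*

*Proof.* Both the hypotheses and the conclusion are invariant under transposition.

**Step 1: a boundary case.** Suppose $\nu(a,e)=\nu(a,e+1)$ for some $1\le a\le e+1$. Apply Lemma 3 to $\mathcal A/FI\to\operatorname{Hom}(U^\perp,U^*)$, where $U$ is generic of dimension $a$. Here $d_{e+1}=d_{e+2}=0$, so every element of $N(U;y_1,\dots,y_e)$ stabilizes $U$.

The space $Z=\bigcap_{j\le e}\ker y_j$ is a generic point of the Grassmannian of $(n-e)$-dimensional subspaces. By hypothesis it is stabilized by a non-scalar $c\in\mathcal A$, which we may take defined over $F(y_1,\dots,y_e)$. The class of $c$ lies in $N(U;y_1,\dots,y_e)$, so $cU\subseteq U$.

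But $U$ is generic in $Z$ over this field, and $0<a<\dim Z$. So $c$ stabilizes every $a$-dimensional subspace of $Z$, and is scalar on $Z$. Subtracting that scalar gives a nonzero element of $\mathcal A$ killing $Z$.

Lemma 4, with $M=1$, $s=0$, $B=E$ and $t=n-e$, now gives a $1$-compression of size at most $e$. A $1$-compression cannot have size zero, so we are done in this case.

We may therefore assume, also using transposition, that
$$\nu(a,e)>\nu(a,e+1),\qquad \nu(e,a)>\nu(e+1,a)\qquad(1\le a\le e+1).\tag{4}$$

**Step 2: an extremal pair.** For $0\le a,b\le e+1$, put
$$\Phi(a,b)=\nu(a,b)-\tau_a-\tau_b.$$
Let $M$ be its maximum. Then $M\ge\Phi(e+1,e+1)\ge\varepsilon>d-\tau_0$.

Choose a maximizer $(a,b)$ with $a+b$ least. Since $\Phi\le d-\tau_0$ on the axes, we have $a,b\ge1$. By (4) and $\tau_e=1$, we have $a,b\le e$. Put $s=e+1-b$, so that $1\le s\le e$.

Minimality and maximality give
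$$\nu(a,b-1)-\nu(a,b)\le s\le\nu(a,b)-\nu(a,b+1).$$
By convexity,
$$\nu(a,b-1)-\nu(a,b)=\nu(a,b)-\nu(a,b+1)=s.\tag{5}$$
The same argument in the first variable gives $\Phi(a+1,b)=M$. Since $\Phi(a+1,b+1)\le M$, we obtain
$$\nu(a+1,b)=M+\tau_{a+1}+\tau_b,\qquad \nu(a+1,b)-\nu(a+1,b+1)\ge s.\tag{6}$$

One additional $y_j$ imposes at most $a$ conditions, so (5) gives $s\le a$. If $s=a$, then $a+b=e+1$, and convexity gives $\nu(a,b)\le d-ab$. By (1), this would imply $M\le d-\tau_0$. Hence
$$s<a.\tag{7}$$

**Step 3: a distinguished subspace.** Let $H$ be spanned by $a$ generic vectors, and take generic $y_1,\dots,y_b\in H^\perp$. By (5) and Lemma 3(b), the space
$$\Psi_H=\operatorname{span}\{(yc)|_H:\ y\in H^\perp,\ c\in N(H;y_1,\dots,y_b)\}\subseteq H^*$$
has dimension $s$. It is defined over the field generated by the coordinates of the $a$ vectors, and it does not depend on the generic $y_j$.

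From now on, let $U=\langle x_1,\dots,x_{a+1}\rangle$ be generic, and put $L=F(x_1,\dots,x_{a+1})$. Take generic $y_1,\dots,y_{b+1}\in U^\perp$; note that $a+b+2\le n$. Write $N=N(U;y_1,\dots,y_b)$.

Call a functional on $U$ *rational* if its values on the $x_i$ lie in $F$. Call the kernel of a nonzero rational functional a *rational hyperplane*. The group $G=\mathrm{GL}_{a+1}(F)$ acts on $L$ by linear substitutions of the vectors $x_i$. It therefore acts semilinearly on $U$ and $U^*$, and it is transitive on the nonzero rational functionals.

Every rational hyperplane $H$ is spanned by $a$ generic vectors. Thus we can define the $G$-stable space
$$\Psi=\{\psi\in U^*:\psi|_H\in\Psi_H\text{ for every rational hyperplane }H\}.$$
Subtuples of generic tuples are generic, and $N\subseteq N(H;y_1,\dots,y_b)$. Hence $\Psi$ contains $(y_{b+1}c)|_U$ for every $c\in N$. By (6), $\dim\Psi\ge s$.

If $\Psi$ contained one nonzero rational functional, it would contain all of them. Then $\Psi_H=H^*$, contrary to (7). So every restriction map $\Psi\to\Psi_H$ is injective, and hence bijective.

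Let $Q\subseteq U$ be the annihilator of $\Psi$. It is defined over $L$ and is $G$-stable. For every rational hyperplane $H$,
$$\dim Q=a+1-s\ge2,\qquad Q\cap H=\Psi_H^\perp.\tag{8}$$

**Step 4: $Q$ is generic inside a subspace of codimension at most $s$.** Some $s$ of the $x_i$ form a basis of $U/Q$. By symmetry, $x_1,\dots,x_s$ do. So there are unique $f_i\in L$ with
$$x_{s+1}-\sum_{i=1}^sf_ix_i\in Q.\tag{9}$$
By (7), this vector lies in $H_0=\langle x_1,\dots,x_a\rangle$. By (8), $Q\cap H_0$ is defined over $F(x_1,\dots,x_a)$. Thus the $f_i$ do not involve $x_{a+1}$.

Uniqueness shows that permutations of $x_{s+2},\dots,x_{a+1}$ fix the $f_i$. Hence $f_i=f_i(x_{s+1})$ is a rational function with coefficients in $F'=F(x_1,\dots,x_s)$.

Apply to (9) the substitutions $x_{s+1}\leftrightarrow x_{s+2}$, $x_{s+1}\mapsto x_{s+1}+x_{s+2}$, and $x_{s+1}\mapsto\alpha x_{s+1}$. Uniqueness gives
$$f_i(x+x')=f_i(x)+f_i(x'),\qquad f_i(\alpha x)=\alpha f_i(x)\quad(\alpha\in F^\times).$$
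If $q$ is the reduced denominator of $f_i$, the first identity shows that $q(x+x')$ divides $q(x)q(x')$. Every irreducible factor of $q(x+x')$ involves both $x$ and $x'$, so $q$ is constant. Since $F$ is infinite, the second identity now shows that $f_i$ is linear.

Define $\pi(x)=x-\sum_if_i(x)x_i$ and $B=\pi(E)$. Both are defined over $F'$. Since $\ker\pi\subseteq\langle x_1,\dots,x_s\rangle$, we have $\operatorname{codim}B\le s$. The vectors $\pi(x_{s+1}),\dots,\pi(x_{a+1})$ form a basis of $Q$, and they are generic vectors of $B$ over $F'$.

**Step 5: every element of $N$ is scalar on $Q$.** Let $c$ represent an element of $N$. By (8) and the definition of $\Psi_H$, we have $c(Q\cap H)\subseteq H$ for every rational hyperplane $H$.

The spaces $Q\cap H$ are nonzero hyperplanes of $Q$, and their common intersection is zero. So they span $Q$, and $cQ\subseteq U$. Moreover,
$$(h\circ c)|_Q\wedge h|_Q=0$$
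for every rational functional $h$. This is a polynomial condition on $h$, and $F$ is infinite, so it holds for all $h\in U^*$. Apply (F3) to the maps $h\mapsto(h\circ c)|_Q$ and $h\mapsto h|_Q$. It shows that $c$ acts on $Q$ as a scalar.

**Step 6: counting.** Let $D\subseteq\mathcal A/FI$ consist of the classes that act as scalars on $Q$. It is defined over $L$, and it contains $N$ after extension of scalars. Apply Lemma 3(a), over $L$, to $D\to\operatorname{Hom}(U^\perp,U^*)$. Using (6) and (1), we get
$$\dim D\ge\nu(a+1,b)+bs=M+\tau_{a+1}+\tau_b+bs=M+\tau_0-\tau_s+\tau_{a+1}.$$
Every class in $D$ has a unique representative killing $Q$. By Step 4, Lemma 4 applies over $F'$, with $t=a+1-s$. It gives an $M$-compression of size $j$, where $1\le s\le j\le e$. Since $M\ge\varepsilon$, this proves the proposition. ∎

## 4. Proof of Theorem B

If $P$ is an idempotent of rank $n'$, then $PM_n(K)P\cong M_{n'}(K)$. Inside this corner, the orthogonal complement of $V\cap PM_n(K)P$ is $PCP$. In particular, passing to a corner does not increase the codimension.

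If $n>2r-2$, pass to a corner of size $2r-2$; this leaves $m=r$ unchanged. We may therefore assume $r\le n\le2r-2$. Put $e=n-r$, so that $n\ge2e+2$. We use induction on $e$, with $r$ fixed. Suppose that
$$\dim C\le\binom{e+2}{2}$$
and that $V$ contains no nonzero idempotent.

First let $e=0$, so $\dim C\le1$. If $C\subseteq KI$, then $I\in V$, because $p\mid n$. Otherwise $C$ is spanned by a non-scalar operator. Lemma 1, applied to a line that this operator does not stabilize, gives a nonzero idempotent in $V$. Both cases are contradictions.

Now let $e\ge1$. Put $\mathcal A=C+KI$ and $\varepsilon=\dim\mathcal A-\dim C$. Then $d=\dim C-1+\varepsilon<\tau_0+\varepsilon$. We check the other hypotheses of Proposition 5 over the infinite field $F=K(z)$.

By Lemma 1, every $r$-dimensional $U\subseteq K^n$ is stabilized by some $c\in C$ with $\operatorname{tr}(c|_U)\ne0$. This $c$ is non-scalar, because $p\mid r$. Lemma 2 gives $\nu(n-e,e)>0$. The same argument for the transpose of $V$ gives $\nu(e,n-e)>0$.

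If $\varepsilon=1$, every nonzero element of $C$ is non-scalar. Lemmas 1 and 2 then give
$$\nu(e+1,e+1)\ge\nu(e+1,n-e-1)\ge1.$$

Proposition 5 now gives an $\varepsilon$-compression $(W,B)$ of size $j$, with $1\le j\le e$. The inequality
$$\dim\{c\in\mathcal A:cB\subseteq W\}\ge\varepsilon+\tau_0-\tau_j$$
is a closed condition, defined over $K$, on a product of Grassmannians. By (F2), we may take $W$ and $B$ defined over $K$. Then
$$\dim\{c\in C:cB\subseteq W\}\ge\tau_0-\tau_j.$$

Since $\dim B-\dim W\ge n-j$, there is an idempotent $P$ of rank $n-j$ with $PE\subseteq B$ and $PW=0$. Every $c$ with $cB\subseteq W$ satisfies $PcP=0$. Therefore
$$\dim PCP\le\tau_j=\binom{e-j+2}{2}.$$
By induction, $V\cap PM_n(K)P$ contains a nonzero idempotent. This is a contradiction. ∎

## 5. Proofs of Theorem A and Corollary C

Put $e=n-p$.

**The upper bound.** Let
$$V=\{X:\operatorname{tr}X=0,\quad X_{ij}=0\text{ for }1\le j\le i\le e+1\}.$$
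Its codimension is $1+\binom{e+2}{2}$. A nonzero idempotent $X\in V$ would have rank divisible by $p$, so $\operatorname{rank}(I-X)\le e$. But $I-X$ has a unitriangular submatrix of size $e+1$. Hence $V$ has no nonzero idempotent.

**The lower bounds.** Theorem B with $r=p$ proves part 1.

For part 2, choose a multiple $r$ of $p$ in the interval
$$\left[\frac{n-p+2}2,\ \frac{n+p+2}2\right],$$
which has length $p$. If $n=p$, choose $r=p$. Then $0<r\le n$, and $m=\min\{r,n-r+2\}\ge(e+2)/2$. Theorem B gives $\mu(n,K)>\binom m2\ge e(e+2)/8$.

**Optimality of the range.** Let $n\ge2p-1$ and $K=\mathbb F_p(t_1,\dots,t_n)$. Define $V$ by the equations
$$X_{n1}=0,\qquad X_{ni}=t_iX_{i1}\quad(1<i<n),$$
$$X_{ij}=0\quad(2\le j\le i\le e),\qquad t_1X_{11}+t_nX_{nn}+\sum_{1<i<n}X_{ii}=0.$$
There are $n+\binom e2$ equations. This is less than $1+\binom{e+2}{2}$, because $n<2e+2$.

Let $X\in V$ be idempotent. The $(n,1)$ entry of $X^2=X$ gives $\sum_{1<i<n}t_iX_{i1}^2=0$. After clearing denominators, the nonzero summands have distinct leading monomials, as their exponents have different parities. So all these $X_{i1}$ vanish.

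Thus $X$ is block upper triangular, with idempotent diagonal blocks of sizes $1,n-2,1$. Their traces lie in $\mathbb F_p$. Since $t_1,t_n,1$ are linearly independent over $\mathbb F_p$, all three traces vanish.

If the middle block $Y$ were nonzero, it would have rank at least $p$, giving $\operatorname{rank}(I-Y)\le e-2$. But $I-Y$ has a unitriangular submatrix of size $e-1$. So all the diagonal blocks vanish. Then $X$ is nilpotent, and $X=0$. This proves part 3. ∎

**Proof of Corollary C.** By de Bondt's theorem, a proper left Mathieu subspace of codimension less than $n$ lies in $\mathfrak{sl}_n$. It contains no nonzero idempotent, since $\mathfrak{sl}_n$ contains no nonzero left ideal. Maximal left ideals have codimension $n$. The least codimension is therefore $\min\{n,\mu(n,K)\}$. Transposition gives the same answer on the right.

By Theorem A, it remains to show $\mu(n,K)\ge n$ when $n\ge\max\{14,2p-1\}$. Let $m$ be the largest value of $\min\{r,n-r+2\}$ over the positive multiples $r\le n$ of $p$. Taking $r=p$ gives $m\ge p$, and we showed above that $2m\ge n-p+2$. Hence $3m\ge n+2$, so $m\ge6$. Theorem B gives
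$$\mu(n,K)\ge1+\binom m2\ge3m-2\ge n.\qquad∎$$

## 6. Proof of Theorem D

Write $\operatorname{Gr}_r^c$ for the variety of $r$-dimensional subspaces stabilized by an operator $c$.

**Lemma 6.** *Over an algebraically closed field, suppose $k\ge0$, $k+r\le n/2$, and $\operatorname{rank}(c-\lambda I)\ge k$ for all $\lambda$. Then $\dim\operatorname{Gr}_r^c\le r(n-r-k)$.*

*Proof.* List the nonzero numbers
$$\dim\ker(c-\lambda I)^l-\dim\ker(c-\lambda I)^{l-1}$$
as $m_1,m_2,\dots$. Their sum is $n$, and each is at most $n-k$. For an invariant subspace $U$ of dimension $r$, let $\rho_i$ be the corresponding numbers for $c|_U$. Their sum is $r$.

Regard $U$ and $E$ as modules over a polynomial ring acting through $c$. Jordan form gives
$$\dim\operatorname{Hom}(U,E)=\sum_i\rho_im_i,\qquad \dim\operatorname{Aut}(U)=\sum_i\rho_i^2.$$
Thus the invariant subspaces isomorphic to $U$ form a family of dimension $\sum_i\rho_i(m_i-\rho_i)$. There are only finitely many isomorphism types.

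Put $\theta=n-k-2r\ge k$ and $u_i=\max\{m_i-\theta,0\}$. If at most one $u_i$ is positive, then $\sum u_i\le n-k-\theta=2r$. Otherwise $\sum u_i\le n-2\theta\le2r$. Since $\rho_i(m_i-\theta-\rho_i)\le u_i^2/4$, we obtain
$$\sum_i\rho_i(m_i-\rho_i)\le\theta r+\frac14\sum_iu_i^2\le\theta r+r^2=r(n-r-k).\qquad∎$$

**The trace identity.** We must find $A$ of rank less than $k$ with $I-A\in C$. Work over $\Omega=K(z_1,z_2,\dots)$. Since $K$ is infinite, specialization shows that $V$ has no idempotent of rank $r$ over $\Omega$. It also shows that finding $A$ over $\Omega$ is enough. All transcendence degrees below are over $K$.

For an $r$-dimensional $U\subseteq\Omega^n$, let $K(U)$ be the field generated by the ratios of its Plücker coordinates. Put
$$C_U=\{c\in C\otimes\Omega:cU\subseteq U\},\qquad \delta(U)=\operatorname{trdeg}K(U)+\dim C_U.$$
Both $C_U$ and its functional $c\mapsto\operatorname{tr}(c|_U)$ are defined over $K(U)$. The functional is nonzero by Lemma 1.

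Choose $U$ maximizing $\delta(U)$, and call the maximum $\delta$. A generic subspace shows that $\delta>r(n-r)$. Using unused variables $z_i$, choose $c\in C_U$ generic over $K(U)$. Then
$$\delta=\operatorname{trdeg}K(c,U)\le\operatorname{trdeg}K(c)+\dim\operatorname{Gr}_r^c.\tag{10}$$
Since $\operatorname{trdeg}K(c)\le\dim C\le kr$, we have $\dim\operatorname{Gr}_r^c>r(n-r-k)$. By Lemma 6, some $\lambda\in\overline\Omega$ satisfies
$$s:=\operatorname{rank}(c-\lambda I)<k.$$

In fact $\lambda\in\Omega$. If $g$ is its minimal polynomial over $\Omega$, then $\dim\ker g(c)=(\deg g)(n-s)$, and $n-s>n/2$ forces $\deg g=1$. If $\lambda\ne0$, the matrix $A=I-c/\lambda$ is as required.

Suppose $\lambda=0$. Every eigenspace of $c$ has dimension at most $n-s$, so Lemma 6 gives $\dim\operatorname{Gr}_r^c\le r(n-r-s)$. Choose an $r$-dimensional $U'\subseteq\ker c$ generic over $K(c)$. By (10),
$$\operatorname{trdeg}K(c,U')=\operatorname{trdeg}K(c)+r(n-s-r)\ge\delta.$$
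On the other hand, $\operatorname{tr}(c|_{U'})=0$. So $c$ lies in a hyperplane of $C_{U'}$ defined over $K(U')$, and
$$\operatorname{trdeg}K(c,U')\le\delta(U')-1<\delta.$$
This contradiction proves the trace identity.

For the asymptotic assertion, fix $\eta>0$. Take $k=\lfloor(2+\eta)(\operatorname{codim}V)/n\rfloor+1$ and $r=\lfloor n/2\rfloor-k$. If $\operatorname{codim}V=o(n^2)$, then $kr\ge\operatorname{codim}V$ for all large $n$.

**Optimality of the constant.** Let $K$ be ordered, and let $1\le j\le n/4$. Using blocks of sizes $j,n-2j,j$, define $V$ by
$$X_{31}=0,\qquad X_{32}=X_{21}^{\mathsf T},\qquad 2\operatorname{tr}X_{11}+\operatorname{tr}X_{22}+2\operatorname{tr}X_{33}=0.$$
Its codimension is $j(n-j)+1\le jn$.

An idempotent $X\in V$ satisfies $X_{21}^{\mathsf T}X_{21}=0$, so $X_{21}=0$ and $X$ is block upper triangular. The traces of its diagonal blocks are nonnegative integers. The last equation therefore forces $X=0$. So $V$ is a proper Mathieu subspace.

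Every element of $V^\perp$ is block upper triangular, with diagonal blocks $2tI,tI,2tI$ for some $t\in K$. Hence every $A\in I-V^\perp$ satisfies
$$\operatorname{rank}A\ge\min\{2j,n-2j\}=2j\ge\frac{2\operatorname{codim}V}{n}.\qquad∎$$
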